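\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bU}{\mathbb U}
\newcommand{\bV}{\mathbb V}
\newcommand{\fU}{\mathfrak U}
\newcommand{\sw}{\mathsf w}
\newcommand{\sm}{\mathsf m}
\newcommand{\sfb}{\mathsf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\re}{\operatorname{Re}}
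\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks[1]

\title{The exact error of the Bogoliubov correction to the Hartree dynamics for arbitrary initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the error of the Bogoliubov approximation to the mean field dynamics of $N$ bosons in three dimensions. Our upper bound holds in the norm of the $N$-particle space for every initial state and every condensate wave function in $L^2$, without any condition on the energy. It covers all interactions in $L^{3/2}+L^\infty$ and inverse square interactions with small coupling. On the states with at most $M\ge1$ excitations, the error in operator norm is of exact order $\min\{1,M^{3/2}/\sqrt N\}$, for every nonconstant interaction and almost every time. The approximation is therefore uniformly valid if and only if $M=o(N^{1/3})$. In the same generality we expand the wave function to all orders in $N^{-1/2}$, with coefficients that do not depend on $N$. This includes the Coulomb case, left open by Bo\ss mann, Petrat, Pickl and Soffer. We also show that the upper bound breaks down beyond the inverse square singularity.
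\end{abstract}

\section{Introduction}

We study $N\ge2$ bosons in $\R^3$. Their state is a unit vector $\Psi_t$ in the space $L^2_s(\R^{3N})$ of symmetric square integrable functions. It evolves according to
\begin{equation}\label{H}
i\partial_t\Psi_t=H^t\Psi_t,\qquad H^t=\sum_{i=1}^N(-\Delta_i+W^t_i)+\lambda\sum_{i<j}v_{ij},\qquad \lambda=\frac1{N-1},
\end{equation}
with an external potential $W^t_i=W^t(x_i)$ and a pair potential $v_{ij}=v(x_i-x_j)$. If almost all particles start in one state $\varphi_0$, then at time $t$ almost all of them occupy the solution of the Hartree equation
\begin{equation}\label{Hartree}
i\partial_t\varphi_t=h^\varphi\varphi_t,\quad h^\varphi=-\Delta+W^t+v^\varphi-\mu,\quad v^\varphi=v*|\varphi_t|^2,\quad \mu=\tfrac12\langle\varphi_t,v^\varphi\varphi_t\rangle .
\end{equation}
This is a statement about reduced density matrices; see \cite{RS,FKS,KP,CLL} and the references there. To approximate $\Psi_t$ itself, one must also follow the particles outside the condensate, the excitations. Bogoliubov theory does so by keeping the part of $H^t$ that is quadratic in them.

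For coherent states in Fock space, norm approximations go back to Hepp \cite{Hepp} and Ginibre and Velo \cite{GV79}; see also \cite{GMM,GM}. For fixed particle number, Lewin, Nam and Schlein \cite{LNS} proved convergence when $v^2\le C(1-\Delta)$. Mitrouskas, Petrat and Pickl \cite{MPP} introduced a quadratic Hamiltonian $\wt H^t$ on the $N$-particle space. For the same potentials they proved that its evolution $\wt\Psi_t$ satisfies
\begin{equation}\label{MPP}
\|\Psi_t-\wt\Psi_t\|\le C_tN^{-1/2}.
\end{equation}
Their theorem \cite[Theorem 2.7]{MPP} needs $\varphi_0\in H^2$ and three conditions on $\Psi_0$. The energy per particle must be within $O(1/N)$ of the Hartree energy, the number of excitations must have a bounded third moment, and this number must be even up to a probability $O(1/N)$.

Later work went in several directions. Scaled interactions $N^{3\beta}v(N^\beta x)$ were treated, for example, in \cite{NN,BNNS,COS}. For a stationary condensate on the torus and regular $v$, Benedikter, Boccato and Morellini \cite{BBM} obtained an error that is linear in time and allows $o(N^{1/4})$ excitations of bounded momentum. Higher order corrections were derived by Ginibre and Velo \cite{GV80} for coherent states, including a class of unbounded potentials. For fixed $N$ and bounded $v$ they were derived in \cite{BPaPS,BPPS}. The authors of \cite{BPPS} expected their expansion to extend to the Coulomb potential, and left this open.

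In this work we remove all conditions on the initial data and find the exact size of the error. Let $\cN_\perp$ count the excitations at time zero. For a class of potentials that contains $\pm|x|^{-a}$ for all $0<a<2$, and for every $\varphi_0\in L^2$, we show
\begin{enumerate}
\item in Theorem \ref{T:main} that every $\Psi_0$ satisfies
\[
\|\Psi_t-\wt\Psi_t\|\le C_t\big\|\min\big\{1,(\cN_\perp+1)^{3/2}/\sqrt N\big\}\Psi_0\big\| ,
\]
\item in Theorem \ref{T:lower} that this bound is sharp, in $N$ and in the number of excitations, for every nonconstant $v$,
\item in Theorem \ref{T:all} that $\Psi_t$ has an expansion to all orders, again for every $\Psi_0$.
\end{enumerate}
Theorem \ref{T:range} identifies $a=2$ as the end of the range. The quantity $M^{3/2}/\sqrt N$ is familiar as the size of the cubic terms on states with $M$ excitations, see e.g.\ \cite{Sei,BBM}. What is new, to our knowledge, is that it bounds the error for singular $v$ and excitations of arbitrary energy, and that it is also a lower bound.

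The proof of \eqref{MPP} controls close encounters of particles by their energy. We control them by dispersion: two particles stay close only for a short time, whatever their energy. Such smoothing estimates are due to Kato \cite{Kato}. They were used for many particles in \cite{IO,Yaj}, for the mean field limit in \cite{FKS}, and, in the form of Strichartz estimates, for pair excitations in \cite{GM}. Our main steps are a smoothing estimate for the Bogoliubov dynamics with the correct power of the number operator, and an iteration over dyadic ranges of the number of excitations that transfers it to the full dynamics. We use the excitation map of \cite{LNSS} and the hierarchy of corrections of \cite{BPPS}.

\section{Main results}

We write $L^{p,\infty}$ for weak $L^p$ and work under\\[2mm]
\textbf{Assumptions A.1.}
\begin{enumerate}
\item $W^t$ is real and $t\mapsto\|W^t\|_\infty$ is locally integrable.
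\item $v$ is real and even, and $v=v'+v''$ with $v''\in L^\infty$ and $\|v'\|_{3/2,\infty}\le\kappa_0$. Here $\kappa_0>0$ is a universal constant that is fixed in the proofs.
\item $\varphi_0\in L^2(\R^3)$ and $\|\varphi_0\|=1$.
\end{enumerate}
The second condition holds for every real and even $v\in L^{3/2}+L^\infty$, of any size and sign, and for $\kappa|x|^{-2}$ with small $|\kappa|$. We define $H^t$ as a form sum and denote its propagator by $U_t$. As recalled in Section \ref{S:prelim}, the Hartree equation has a unique global solution in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);L^6)$, and
\begin{equation}\label{Lambda}
\int_0^t\|\varphi_s\|_6^2\,ds\le C\Lambda_t,\qquad \Lambda_t=1+t+\int_0^t\|W^s\|_\infty\,ds .
\end{equation}

\begin{definition}
Let $p_i^t$ be the projector onto $\varphi_t$ in the variable $x_i$, let $q_i^t=1-p_i^t$ and $\cN_\perp=\sum_{i=1}^Nq_i^0$. Following \cite{MPP}, we set
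\[
\wt H^t=\sum_{i=1}^Nh_i^\varphi+\lambda\sum_{i<j}\Big(p_i^tq_j^t\,v_{ij}\,q_i^tp_j^t+p_i^tp_j^t\,v_{ij}\,q_i^tq_j^t+\hc\Big)
\]
and denote its evolution by $\wt U_t$. For singular $v$, this evolution is constructed in Lemma \ref{L:wp}.
\end{definition}

\noindent\textbf{Notation.} We write $\Psi_t=U_t\Psi_0$ and $\wt\Psi_t=\wt U_t\Psi_0$, always with $\|\Psi_0\|=1$. The symbol $\|\cdot\|$ stands for Hilbert space norms and $\|\cdot\|_{\rm op}$ for operator norms. Unless we say otherwise, constants $C$ depend only on $v$ and on the orders and exponents in the statement. We often drop the index $t$.

\subsection{Norm convergence for arbitrary initial states}

\begin{theorem}\label{T:main}
Under Assumptions A.1, for all $N\ge2$, all $\Psi_0\in L^2_s(\R^{3N})$ and all $t\ge0$,
\begin{equation}\label{main}
\|\Psi_t-\wt\Psi_t\|\le e^{C\Lambda_t}\Big\|\min\Big\{1,\frac{(\cN_\perp+1)^{3/2}}{\sqrt N}\Big\}\Psi_0\Big\| .
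\end{equation}
\end{theorem}

\begin{remark}
For $0\le s\le3$ the theorem gives
\[
\|\Psi_t-\wt\Psi_t\|^2\le e^{C\Lambda_t}N^{-s/3}\langle\Psi_0,(\cN_\perp+1)^s\Psi_0\rangle .
\]
The case $s=3$ is \eqref{MPP}, with the moment condition as the only hypothesis on the initial data. The case $s=1$ gives convergence as soon as $\langle\Psi_0,q_1^0\Psi_0\rangle=o(N^{-2/3})$. The constant is independent of $\varphi_0$, and for uniformly bounded $W$ it grows at most exponentially in time.
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{T:lower}
Let Assumptions A.1 hold and let $v$ be nonconstant. For every $t$ outside a closed set of measure zero there are $c>0$ and $N_0$, depending on $t,v,W,\varphi_0$, such that for all $N\ge N_0$ and $1\le M\le N$,
\[
c\,\min\Big\{1,\frac{M^{3/2}}{\sqrt N}\Big\}\le\big\|(U_t-\wt U_t)\one(\cN_\perp\le M)\big\|_{\rm op}\le e^{C\Lambda_t}\min\Big\{1,\frac{M^{3/2}}{\sqrt N}\Big\}.
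\]
\end{theorem}

\begin{remark}
At these times the approximation is uniformly valid on the states with at most $M=M(N)$ excitations if and only if $M=o(N^{1/3})$. The rate $N^{-1/2}$ is attained already with at most one excitation. For constant $v$ one has $\wt H^t=H^t$, so this exception is necessary.
\end{remark}

\subsection{Bogoliubov corrections to all orders}

Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$ and number operator $\cN$. Every $\Psi\in L^2_s(\R^{3N})$ is uniquely of the form $\sum_{n=0}^N\varphi_t^{\otimes(N-n)}\otimes_s\chi^{(n)}$, with $\chi^{(n)}$ orthogonal to $\varphi_t$ in each variable. With the normalization of $\otimes_s$ from \cite{LNSS}, the map $\fU^t\Psi=(\chi^{(n)})_{n}$ is an isometry into $\cF$, and $\fU^0\cN_\perp=\cN\fU^0$.

Put $Z_{12}=v_{12}-v^\varphi_1-v_2^\varphi+2\mu$. Then $H^t=\sum_ih_i^\varphi+\lambda\sum_{i<j}Z_{ij}$ and $p_2Z_{12}p_2=0$. Let $K_1f=q[(v*(\bar\varphi\,qf))\varphi]$ and $K_2=q_1q_2v_{12}\,\varphi\otimes\varphi$. With $\mathrm S$ the projector onto symmetric functions, define
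\begin{align*}
\bK_1&=\dG(K_1),& \bK_2\chi^{(n)}&=\tfrac12\sqrt{(n+1)(n+2)}\;\mathrm S(K_2\otimes\chi^{(n)}),\\
\bK_4\chi^{(n)}&=\sum_{i<j}q_iq_jZ_{ij}q_iq_j\chi^{(n)},& \bK_3\chi^{(n)}&=n\sqrt{n+1}\;\mathrm S\,q_1q_2Z_{12}q_2(\varphi\otimes\chi^{(n)}).
\end{align*}
For bounded $v$, the vectors $\fU^t\Psi_t$ and $\fU^t\wt\Psi_t$ solve $i\partial_t\Phi=\cL_\sigma\Phi$ with $\sigma=1$ and $\sigma=0$, respectively, where
\begin{equation}\label{L}
\cL_\sigma=\dG(h^\varphi)+\bK_1c_1+(\bK_2c_2+\hc)+\sigma\big[\sqrt\lambda\,(\bK_3\sqrt{c_1}+\hc)+\lambda\bK_4\big],
\end{equation}
$c_1=[1-\lambda(\cN-1)]_+$ and $c_2=(c_1[1-\lambda\cN]_+)^{1/2}$. This follows by inserting $1=p+q$ on both sides of $Z_{ij}$; see \cite{LNS} and \cite[Section 2]{BPPS}. No smoothness of $\varphi_t$ is needed, because $p$, $q$ and $\fU$ are constant in the interaction picture of $h^\varphi$.

Taylor expansion at fixed $\cN$ gives the formal series $\cL_\sigma=\sum_\ell\lambda^{\ell/2}\bH_\ell$. It starts with the Bogoliubov Hamiltonian $\bH=\bH_0=\dG(h^\varphi)+\bK_1+\bK_2+\bK_2^*$ and with $\bH_1=\sigma(\bK_3+\bK_3^*)$. As in \cite{BPPS}, we define $\bU_\ell(t)\xi=\chi_\ell(t)$ by
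\begin{equation}\label{hier}
i\partial_t\chi_\ell=\sum_{m=0}^\ell\bH_m\chi_{\ell-m},\qquad\chi_0(0)=\xi,\qquad\chi_\ell(0)=0\quad(\ell\ge1).
\end{equation}
The operators $\bU_\ell(t)$ do not depend on $N$. For singular $v$ they are defined by the next lemma. We say that $\xi$ has all moments if it lies in the domain of every power of $\cN$.

\begin{lemma}\label{L:wp}
Let Assumptions A.1 hold. Replace $v$ by $v_j=v\one(|v|\le j)$ in all equations, including \eqref{Hartree}, and let $j\to\infty$. Then the evolutions $U_t$ converge strongly to the one with potential $v$, and the $\wt U_t$ and $\bU_0(t)$ converge strongly to isometries. If $\xi$ has all moments, the vectors $\bU_\ell(t)\xi$ converge weakly. The limits $\fU^t\wt\Psi_t$ and $\bU_\ell(t)\xi$ are the unique solutions of their equations with potential $v$ in the class defined after \eqref{XY}. If $\sup_x\|v(x-\cdot)\varphi_t\|$ is locally bounded in $t$, as in \cite{MPP}, the limit $\wt U_t$ is the usual propagator of $\wt H^t$.
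\end{lemma}

\begin{theorem}\label{T:all}
Let Assumptions A.1 hold and take $\sigma=1$. For all $k\ge1$, $N\ge2$, $\Psi_0\in L^2_s(\R^{3N})$ and $t\ge0$,
\begin{equation}\label{all}
\Big\|\fU^t\Psi_t-\sum_{\ell=0}^{k-1}\lambda^{\ell/2}\,\bU_\ell(t)\fU^0\Psi_0\Big\|\le\frac{e^{C_k\Lambda_t}}{N^{k/2}}\big\|(\cN_\perp+1)^{3k/2}\Psi_0\big\| .
\end{equation}
\end{theorem}

\begin{remark}
The case $k=1$ is the Fock space approximation of \cite[Theorem 2.10]{MPP}. If $\fU^0\Psi_0$ has an expansion in $\sqrt\lambda$, as assumed in \cite{BPPS}, inserting it in \eqref{all} gives their expansion of $\Psi_t$, now for singular $v$.
\end{remark}

\subsection{The limits of the class of potentials}

Inverse square singularities of any repulsive strength are covered by\\[2mm]
\textbf{Assumptions A.2.} The potential $v\in L^{3/2,\infty}+L^\infty$ is real and even, and its negative part satisfies $v_-\le\kappa(-\Delta)+C$ with $\kappa<2$. The potential $W$ is real, $W^0\in L^\infty$, and $\|\partial_tW^t\|_\infty$ is locally integrable. The vector $\varphi_0\in L^2$ is normalized, and $t$ lies in the interval of existence of the Hartree solution.

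\begin{theorem}\label{T:range}
\textup{(a)} Under Assumptions A.2, Lemma \ref{L:wp} remains true. For every $r$, the bounds \eqref{main} and \eqref{all} hold with an $N$- and $\Psi_0$-independent constant $C_t$ in place of the exponential, and with the additional term $C_tN^{-r}\|\nabla_1\Psi_0\|$ on the right.

\textup{(b)} Let $v=|x|^{-a}$ with $2<a<5/2$, let $W=0$ and $\varphi_0\in C_c^\infty$. For every sufficiently small $T>0$ there are $r>0$, times $t_N\le T$ and states $\Psi_0$ with $\cN_\perp\Psi_0=2\Psi_0$ and $\|\nabla_1\Psi_0\|\le N^r$ such that $\|\Psi_{t_N}-\wt\Psi_{t_N}\|\to\sqrt2$ as $N\to\infty$.
\end{theorem}

\begin{remark}
Part (a) falls short of Theorem \ref{T:main} by the additional term, which we have not been able to remove for large inverse square couplings. It is negligible whenever the energy is polynomially bounded in $N$. Part (b) shows that even this weaker bound is false for $2<a<5/2$. For $a\ge5/2$ the pair creation term in $\wt H^t$ is no longer bounded as a form on $H^1$.
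\end{remark}

A potential with $v^2\le C(1-\Delta)$ that is bounded outside a compact set satisfies A.1. That condition also allows singularities that recur at infinity, and our dispersive estimates do not cover those. For them we have the following simpler bound. It implies \eqref{MPP}, because the hypotheses of \cite{MPP} give $\|\nabla_1q_1^0\Psi_0\|^2\le C/N$ by \cite[Lemma 2.6]{MPP}.

\begin{proposition}\label{P:old}
Let $v$ be real and even with $v^2\le C(1-\Delta)$, let $W$ and $\partial_tW$ be bounded on compact time intervals, and let $\varphi_0\in H^2$. Then \eqref{main} holds with a constant $C_t$ in place of the exponential and with the additional term $C_t\|\nabla_1q_1^0\Psi_0\|$.
\end{proposition}

\section{Proofs}

We first introduce two space-time norms and state four lemmas, whose proofs are given in Section \ref{S:lemmas}. Write
\[
\cM=\cN+1,\qquad\eps=\cM^{3/2}/\sqrt N,\qquad w=\max\{1,|v|^{1/2}\}.
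\]
Under A.1 or A.2 we have $v=v'+v''$ with $v'\in L^{3/2,\infty}$ and $v''\in L^\infty$. Hence $w\le w'+C$ with $w'=|v'|^{1/2}\in L^{3,\infty}$. We keep $w$ fixed when $v$ is replaced by $v_j$. Only $|v|\le w^2$ enters the lemmas, so their constants are uniform in $j$. Let
\[
\rho_t=1+\|W^t\|_\infty+\|\varphi_t\|_6^2,\qquad\beta_t=\rho_t^{1/4},\qquad b_t=(w^{5/2}*|\varphi_t|^2)^{1/2}.
\]
On the $n$-particle sector of $\cF$ we use the positive multiplication operators given by
\[
\sw^2=\binom n2^{-1}\sum_{i<j}w_{ij}^2,\qquad\sfb^2=\frac1n\sum_{i=1}^nb(x_i)^2,\qquad\sm=\beta^{3/2}+\beta^{-1}\sfb+\sw^{3/4},
\]
with $\sw=1$ for $n\le1$ and $\sfb=0$ for $n=0$.

For $I=[t_0,t_1]$ let $\delta_I=\|\beta\|_{L^4(I)}$. We call $I$ \emph{short} if $\delta_I\le1$. Any $I$ can be cut into $m^4$ intervals $J$ with $\delta_J=\delta_I/m$. Under A.1, the interval $[0,t]$ is a union of at most $C\Lambda_t$ short intervals. With $L^q=L^q(I;\cF)$, set
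\begin{equation}\label{XY}
\begin{split}
\|\chi\|_{X(I)}&=\sup_{t\in I}\|\chi_t\|+\|\sm\chi\|_{L^{8/3}}+\|\sw\chi\|_{L^2},\\
\|F\|_{Y(I)}&=\inf_{F=F'+F''}\Big(\|\sm^{-1}F'\|_{L^{8/5}}+\|(1+\delta_I\cN)\sw^{-1}F''\|_{L^2}\Big).
\end{split}
\end{equation}
Neither norm increases under multiplication by a function of $\cN$ of modulus at most one, and $\int_I|\langle\chi_t,F_t\rangle|\,dt\le\|\chi\|_X\|F\|_Y$. The class in Lemma \ref{L:wp} consists of the weakly continuous distributional solutions with $\cM^r\chi\in X(I)$ for all $r$ and all short $I$.

\begin{lemma}\label{L:terms}
Viewed as operators on $L^2(\R^3)$, $\|K_1\|_{\rm op}+\|K_2\|_{\rm op}\le C\rho$. Let $\bV=\sum_{i<j}v_{ij}$ on each sector. Then
\begin{equation}\label{terms}
\|\sm^{-1}\bK\chi\|\le C\beta\|\sm\cM^d\chi\|,\qquad\|\sw^{-1}\bV\chi\|\le\|\sw\cN^2\chi\| ,
\end{equation}
where $d=1$ for $\bK=\dG(W+v^\varphi-\mu),\bK_1,\bK_2,\bK_2^*$, $d=3/2$ for $\bK=\bK_3,\bK_3^*$, and $d=2$ for $\bK=\bK_4-\bV$.
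\end{lemma}

By H\"older's inequality in time, it follows that
\begin{equation}\label{termsY}
\|\bK\chi\|_Y\le C\delta_I\|\cM^d\chi\|_X,\qquad\|\bV\chi\|_Y\le\|(1+\delta_I\cN)\cN^2\chi\|_X .
\end{equation}
Each of these operators changes $\cN$ by at most two, so powers of $\cM$ can be inserted on both sides.

In the next three lemmas $v$ is bounded and $I$ is short. Initial values have all moments, and sources satisfy $\cM^rF\in L^1$ for all $r$. By Lemma \ref{L:free} below, the $X$-norms that occur are then finite.

\begin{lemma}\label{L:bog}
If $i\partial_t\chi=\bH\chi+F$, then for every $r\in\R$,
\[
\|\cM^r\chi\|_X\le C\big(\|\cM^r\chi_{t_0}\|+\|\cM^rF\|_Y\big).
\]
\end{lemma}

\begin{lemma}\label{L:stab}
Let $m\ge1$ and $K=8m+9$. If $i\partial_tD=\cL_\sigma D+F$ with $\sigma\in\{0,1\}$, then
\[
\sup_{t\in I}\|D_t\|\le C\big(\|D_{t_0}\|+\|(1+\eps)^KF\|_Y+N^{-m}\|D\|_X\big).
\]
\end{lemma}

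The factor $N^{-m}$ means that any polynomial bound on $\|D\|_X$ is good enough. We take one from the last lemma.

\begin{lemma}\label{L:apriori}
\textup{(a)} Let $\Phi_t=\fU^t\Psi_t$ if $\sigma=1$ and $\Phi_t=\fU^t\wt\Psi_t$ if $\sigma=0$. Then
\[
\|\Phi\|_X\le CN^7\big(1+\sigma\|w_{12}\Psi\|_{L^2}\big).
\]
\textup{(b)} Under Assumptions A.1, $\|w_{12}\Psi\|_{L^2}\le C$.
\end{lemma}

\subsection{Proofs of the theorems and of Proposition \ref{P:old}}

\begin{proof}[Proof of Theorems \ref{T:main}, \ref{T:all} and \ref{T:range}\,\textup{(a)}]
Assume A.1 and fix $\sigma\in\{0,1\}$. We prove the estimates for the bounded potentials $v_j$, with constants independent of $j$. They pass to the limit by Lemma \ref{L:wp} and the weak lower semicontinuity of the norm. All intervals below belong to a partition of $[0,t]$ into at most $C\Lambda_t$ short intervals.

Let $c$ be one of $c_1,c_2,\sqrt{c_1}$. Its Taylor coefficient of order $\lambda^i$ is $O(\cM^i)$. For $\theta\ge0$, the remainder after the terms with $i<\theta$ is $O((\lambda\cM)^\theta)$. This is Taylor's theorem if $\lambda\cM\le1/2$, and otherwise it holds term by term. Set $\mathbb R_k=\cL_\sigma-\sum_{\ell<k}\lambda^{\ell/2}\bH_\ell$. We take $\theta=k/2$ in the quadratic terms and $\theta=(k-1)/2$ in the cubic term. Since $1+k/2\le3k/2$, \eqref{termsY} gives, for $\ell,k\ge1$ and real $r$,
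\begin{equation}\label{rem}
\|\cM^r\bH_\ell\chi\|_Y\le C\|\cM^{r+3\ell/2}\chi\|_X,\qquad\|\eps^r\mathbb R_k\chi\|_Y\le C\|\eps^{r+k}(1+\eps)\chi\|_X .
\end{equation}
Here $\lambda\bV$ contributes $\eps^2$, which explains the factor $1+\eps$ for $k=1$.

Apply Lemma \ref{L:bog} to \eqref{hier} and use induction on $\ell$. On each interval,
\[
\max_{\ell<k}\|\cM^{r-3\ell/2}\chi_\ell\|_X\le C\max_{\ell<k}\|\cM^{r-3\ell/2}\chi_\ell(t_0)\| .
\]
Iterating over the partition yields
\begin{equation}\label{chil}
\|\cM^r\chi_\ell\|_X\le e^{C\Lambda_t}\|\cM^{r+3\ell/2}\xi\| .
\end{equation}

Let $\Phi_t$ be as in Lemma \ref{L:apriori} and let $\omega=\min\{1,\eps\}$. We choose $\xi=\one(\eps\le1)\Phi_0$ and put $D=\Phi-\sum_{\ell<k}\lambda^{\ell/2}\chi_\ell$. Then $\|D_0\|\le\|\omega^k\Phi_0\|$, and \eqref{hier} gives
\[
i\partial_tD=\cL_\sigma D+F,\qquad F=\sum_{\ell<k}\lambda^{\ell/2}\mathbb R_{k-\ell}\chi_\ell .
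\]
By \eqref{rem} and \eqref{chil},
\[
\|(1+\eps)^KF\|_Y\le e^{C\Lambda_t}\big(\|\eps^k\xi\|+\|\eps^{k+K+1}\xi\|\big)\le e^{C\Lambda_t}\|\omega^k\Phi_0\| .
\]
Lemma \ref{L:apriori} and \eqref{chil} give $\|D\|_X\le e^{C\Lambda_t}N^7$. We apply Lemma \ref{L:stab} with $m=k+7$ on successive intervals. Since $N^{-k}\le\|\omega^k\Phi_0\|$, we obtain
\begin{equation}\label{key}
\Big\|\Phi_t-\sum_{\ell<k}\lambda^{\ell/2}\bU_\ell(t)\xi\Big\|\le e^{C\Lambda_t}\|\omega^k\Phi_0\| .
\end{equation}
The operator $\bU_0(t)$ does not depend on $\sigma$. Hence \eqref{key} for $k=1$ and both values of $\sigma$ proves Theorem \ref{T:main}. For $\ell<k$, \eqref{chil} gives $\|\lambda^{\ell/2}\bU_\ell(t)(\Phi_0-\xi)\|\le e^{C\Lambda_t}\|\eps^k\Phi_0\|$. This proves \eqref{all} for both values of $\sigma$.

Under A.2 the number of short intervals is still finite, and only Lemma \ref{L:apriori}\,(b) has to be replaced. Sobolev's inequality in Lorentz spaces gives $w^2\le C(1-\Delta)$. We also have $v_{12}\ge-\frac\kappa2(-\Delta_1-\Delta_2)-C$. Up to additive constants, $N^{-1}\langle\Psi_t,H^t\Psi_t\rangle$ is therefore comparable to $\|\nabla_1\Psi_t\|^2$, and its derivative is bounded by $\|\partial_tW^t\|_\infty$. Thus $\|w_{12}\Psi_t\|\le C_t(1+\|\nabla_1\Psi_0\|)$, uniformly in $j$. Taking $m\ge k+7+r$ proves Theorem \ref{T:range}\,(a).
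\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
The upper bound follows from Theorem \ref{T:main}. Let $\bU_1$ be the coefficient for $\sigma=1$; for $\sigma=0$ it vanishes. If $\xi=\fU^0\Psi_0$ has at most $M\ge1$ particles, \eqref{all} with $k=2$ and both values of $\sigma$ gives
\begin{equation}\label{second}
\|\Psi_t-\wt\Psi_t\|\ge\sqrt\lambda\,\|\bU_1(t)\xi\|-C_tM^3/N .
\end{equation}
We have to find unit vectors $\xi$ with $\|\bU_1(t)\xi\|\ge cM^{3/2}$.

\emph{Step 1: coherent states.} For $f\perp\varphi_0$ and $r\in\R$ let $\Omega_r=e^{r(a^*(f)-a(f))}\Omega$. Let $f_s$ solve
\[
i\partial_sf_s=(h^\varphi+K_1)f_s+K_2\bar f_s,\qquad f_0=f .
\]
By \eqref{tri} below and Lemma \ref{L:terms}, this equation is well posed in $L^\infty L^2\cap L^2L^6$, and its solutions converge as $v_j\to v$. The map $f\mapsto f_s$ is a real linear homeomorphism of $\{\varphi_0\}^\perp$ onto $\{\varphi_s\}^\perp$.

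Consider the form $B(\xi',\xi)=i\langle\bU_0(t)\xi',\bU_1(t)\xi\rangle$. For bounded $v$, Duhamel's formula gives
\[
B(\xi',\xi)=\int_0^t\langle\bU_0(s)\xi',\bH_1\bU_0(s)\xi\rangle\,ds,
\]
so $B$ is hermitian. Moreover $\bU_0(s)\Omega_r=e^{r(a^*(f_s)-a(f_s))}\bU_0(s)\Omega$, and this Weyl operator shifts $a_x$ by $rf_s(x)$. Therefore $P(r)=B(\Omega_r,\Omega_r)$ is a polynomial of degree at most three, in which the coefficient of $r^3$ is
\[
\Theta_t(f)=\int_0^tT_s(f_s)\,ds,\qquad T_s(g)=2\re\langle g\otimes g,Z_{12}\,\varphi_s\otimes g\rangle=2\re\int|g|^2V_g .
\]
Here $g\perp\varphi_s$ and $V_g=v*(\bar g\varphi_s)-\langle g,v^\varphi\varphi_s\rangle$. By Lemma \ref{L:wp} and \eqref{tri}, these statements about $B$ and $P$ carry over to singular $v$, and $T_s(f_s)$ is integrable in $s$.

\emph{Step 2: the cubic form does not vanish.} Let $\mathcal D$ be a countable dense $\mathbb Q$-linear subspace of $\{\varphi_0\}^\perp$. The set of $t$ such that $\Theta_t=0$ on $\mathcal D$ is closed. Suppose that it has positive measure. The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Hence there is a $t$ such that $\varphi=\varphi_t\in L^6$, and $f_t\in L^6$ and $T_t(f_t)=0$ for all $f\in\mathcal D$.

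Let $\mathcal E=L^2\cap L^6\cap\{\varphi\}^\perp$. The symmetric real trilinear form associated with $T_t$ vanishes on $\{f_t:f\in\mathcal D\}$, which is $L^2$-dense in $\mathcal E$. By \eqref{tri} it is $L^2$-continuous in each argument when the other two are fixed in $\mathcal E$. Replacing one argument at a time, we find $T_t=0$ on $\mathcal E$. Using $g$ and $ig$ gives $\int|g|^2V_g=0$. Now replace $g$ by $g+zh$ and take the coefficient of $z$ in the resulting polynomial in $z,\bar z$. This gives $\int h\bar gV_g=0$ for all $g,h\in\mathcal E$, so $\bar gV_g$ is a multiple of $\bar\varphi$. In particular,
\begin{equation}\label{vanish}
\bar gV_g=0\quad\text{if $g\in\mathcal E$ vanishes outside a set $A$ with $\|\one_A\varphi\|<1$.}
\end{equation}

Choose a bounded set $E$ of positive measure on which $|\varphi|$ is bounded away from zero, with $\|\one_E\varphi\|<1/2$. Let $\varrho$ be bounded, vanish outside $E$ and have integral zero. Define $g\in\mathcal E$, vanishing outside $E$, by $\bar g\varphi=\varrho$. Let $A$ be any ball with $\|\one_A\varphi\|<1/2$. There is a $g'\in\mathcal E$ with $|g'|=\one_A$: split $A$ into two parts with equal integrals of $|\varphi|$, and take $g'=\pm e^{i\arg\varphi}$ on them. By \eqref{vanish}, $(\bar g+r\bar g')(V_g+rV_{g'})=0$ for all real $r$. On $A$, the coefficient of $r^2$ gives $V_{g'}=0$, and then the coefficient of $r$ gives $V_g=0$.

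Such balls cover $\R^3$, so $v*\varrho$ is constant. For each $\zeta\ne0$ we can choose $\varrho$ with $\hat\varrho(\zeta)\ne0$, since $e^{-i\zeta\cdot x}$ is not almost everywhere constant on $E$. Hence $\hat v$ is supported at the origin and $v$ is a polynomial. A polynomial in $L^{3/2,\infty}+L^\infty$ is constant, which is a contradiction.

\emph{Step 3: conclusion.} Fix $t$ outside the null set and a unit vector $f$ with $\Theta_t(f)\ne0$. For $r^2=M/2$, the particle number in $\Omega_r$ is Poisson distributed with mean $M/2$. Thus $\|\cM^{3/2}\one(\cN>M)\Omega_r\|$ is bounded in $M$, and \eqref{chil} gives
\[
\|\bU_1(t)\one(\cN\le M)\Omega_r\|\ge|P(r)|-C_t\ge cM^{3/2}\qquad\text{for large }M.
\]
Next, $\bU_1(t)$ cannot annihilate both $\Omega$ and the one-particle vector $f$. Otherwise $B(f^{\otimes n},f^{\otimes n'})=0$ whenever $\min\{n,n'\}\le1$, because $B$ is hermitian. This would give $P(r)=O(r^4)$ as $r\to0$, hence $P=0$.

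So for every $M\ge1$ there is a unit vector $\xi$ in the span of the $f^{\otimes n}$, $n\le M$, with $\|\bU_1(t)\xi\|\ge cM^{3/2}$. It is of the form $\fU^0\Psi_0$ if $M\le N$. Now \eqref{second} proves the lower bound for $M\le c'N^{1/3}$ with $c'$ small. For large $N$ this range contains $M=1$, and larger $M$ follow because the operator norm increases with $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range}\,\textup{(b)}]
Here constants may depend on $\varphi_0$ and $T$. Since $v\in L^1+L^\infty$, the Hartree equation is locally well posed in $H^4$, so $\varphi\in C^1([0,T];H^2)$ for small $T$. Put $w=\max\{1,|x|^{-1}\}$. Then $v/w\in L^2+L^\infty$ because $a<5/2$, and $K_2/w_{12}$ is a $C^1$ function of time with values in $L^2(\R^6)$. We have $q_1q_2v_{12}p_1p_2=|K_2\rangle\langle\varphi\otimes\varphi|$. The other two-body terms in $\wt H^t$, apart from the adjoint of this one, are bounded and $C^1$ in time, as is $v^\varphi-\mu$.

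By Hardy's inequality, the forms of $\wt H^t+\sum_i\Delta_i$ and of its time derivative are bounded on symmetric unit vectors by $CN(1+\|\nabla_1\Psi\|)$. Thus $\wt H^t$ is a $C^1$ family of closed forms with domain $H^1$. By \cite{Kis} it generates a unitary evolution $\wt U_t$ that preserves $H^1$, and Gr\"onwall's lemma for the energy gives
\[
\|\nabla_1\wt\Psi_t\|\le C(1+\|\nabla_1\Psi_0\|).
\]
Duhamel's formula and Lemma \ref{L:pair} give, on intervals $J$ of length at most one,
\[
\|w_{12}\wt\Psi\|_{L^2(J)}\le C+CN|J|^{1/2}\big(1+\|w_{12}\wt\Psi\|_{L^2(J)}\big).
\]
Taking $|J|=cN^{-2}$, we find a time $t=t_N\le T$ with $\|w_{12}\wt\Psi_t\|\le CN$.

Let $\Psi_0=\varphi_0^{\otimes(N-2)}\otimes_sg^{\otimes2}$, where $g$ is a normalized smooth bump function of diameter $\ell<1$, supported away from $\varphi_0$, with $\|\nabla g\|\le C/\ell$. On the support of $\Psi_0$ the potential energy is at least $\lambda\ell^{-a}$. Hence $|\langle\Psi_0,\Psi'\rangle|^2\le N\ell^a\langle\Psi',H\Psi'\rangle$ for every $\Psi'$. By energy conservation the same holds with $\Psi_t$ in place of $\Psi_0$.

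Let $\vartheta$ be a cutoff that vanishes if $\min_{i<j}|x_i-x_j|\le\sqrt\ell$ and equals one if this minimum exceeds $2\sqrt\ell$, with $|\nabla\vartheta|\le C/\sqrt\ell$. Then
\[
\|(1-\vartheta)\wt\Psi_t\|^2\le CN^2\ell\,\|w_{12}\wt\Psi_t\|^2\le CN^4\ell,\qquad\langle\vartheta\wt\Psi_t,H\vartheta\wt\Psi_t\rangle\le CN\ell^{-2}.
\]
Therefore $|\langle\Psi_t,\wt\Psi_t\rangle|\le CN^2\ell^{1/2}+CN\ell^{(a-2)/2}$. This tends to zero if $\ell$ is a sufficiently large negative power of $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:old}]
Here constants may depend on $t$, $W$ and $\varphi_0$. As in \cite{MPP}, $\varphi\in C(H^2)\cap C^1(L^2)$ and $\sup_x\|v(x-\cdot)\varphi_t\|\le C$. So $v^\varphi$ and $\partial_tv^\varphi$ are bounded, and $K_1$, $K_2$ and their time derivatives are Hilbert--Schmidt. The generator \eqref{L} is valid as before.

Let $\mathcal K=\dG(-\Delta)$, $\chi_t=\fU^t\wt\Psi_t$ and $\omega=\min\{1,\eps\}$. The operators $\cL_0-\mathcal K$ and $\partial_t\cL_0$ are bounded as forms by $C\cM$. We also have $|\omega^2(n+2)-\omega^2(n)|\le C\omega^2(n)/(n+1)$. Gr\"onwall's lemma gives
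\[
\|\omega\chi_t\|\le C\|\omega\chi_0\|,\qquad\langle\chi_t,(\mathcal K+\cM)\chi_t\rangle\le C\langle\chi_0,(\mathcal K+\cM)\chi_0\rangle\le CN\big(\|\nabla_1q_1^0\Psi_0\|^2+\|\omega\chi_0\|^2\big).
\]
Let $\eta$ be a Lipschitz function of $\cN/N^{1/3}$ that equals one on $[0,1]$ and zero on $[2,\infty)$. Then $\|(1-\eta)\chi\|+\|[\cL_0,\eta]\chi\|\le C\|\omega\chi\|$. The cubic terms of $\cL_1$ applied to $\eta\chi$ are bounded by $C\|\eps\eta\chi\|\le C\|\omega\chi\|$. By $v^2\le C(1-\Delta)$,
\[
\lambda\|\bK_4\eta\chi\|\le C\lambda\|\cN^{3/2}\eta\,(\mathcal K+\cN)^{1/2}\chi\|\le CN^{-1/2}\|(\mathcal K+\cN)^{1/2}\chi\| .
\]
Thus $\eta\chi$ solves the equation with generator $\cL_1$ up to an error of the claimed size. Duhamel's formula completes the proof.
\end{proof}

\subsection{Preliminaries for the proofs of the lemmas}\label{S:prelim}

We use two standard tools. The first is the Strichartz estimate $\|e^{it\Delta}f\|_{L^q_tL^r_x}\le C\|f\|$ on $\R^3$ for $2/q+3/r=3/2$, $2\le q\le\infty$ \cite{KT}. By Minkowski's inequality it extends to Hilbert space valued $f$. The second is the Christ--Kiselev lemma \cite{CK}: if an integral operator $G\mapsto\int_IA(t,s)G_s\,ds$ between Banach space valued functions is bounded from $L^p$ to $L^q$ with $p<q$, then so is its restriction to $s<t$, with a norm larger by a factor that depends only on $p$ and $q$. When $A$ contains unbounded multipliers, we apply it to their truncations.

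With $\|f\|_*=\|f\|+\|f\|_{18/5}$, the weak Young inequality gives
\begin{align}
\|(w^2*|fg|)\,h\|&\le C\|f\|_*\|g\|_*\|h\|_*,\label{tri}\\
\|w_{12}\,f\otimes g\|&\le C\big(\|f\|\|g\|+\|f\|_3\|g\|_3\big).\label{prod}
\end{align}
The norm of $L^3_tL^{18/5}_x$ is a Strichartz norm, so by \eqref{tri} the Hartree nonlinearity is bounded in $L^1_tL^2_x$. The usual contraction argument (see \cite[Chapter 4]{Caz}) gives local solutions that are stable under errors in $L^1_tL^2_x$; the term $\mu$ only contributes a phase. The constant for the singular part of $v$ is $C\|v'\|_{3/2,\infty}$. For small $\kappa_0$ the argument therefore works on every interval on which $\Lambda_t$ increases by less than a constant depending on $v$. Together with mass conservation this proves \eqref{Lambda}. By dominated convergence, $((v-v_j)*|\varphi|^2)\varphi\to0$ in $L^1_tL^2_x$. Under A.1 or A.2, stability thus gives
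\begin{equation}\label{phij}
\varphi^{(j)}\to\varphi\quad\text{in }L^\infty L^2\cap L^2L^6\text{ on compact intervals of existence,}
\end{equation}
where $\varphi^{(j)}$ is the solution for $v_j$ with initial value $\varphi_0$.

Finally, $(w')^{5/2}\in L^{6/5,\infty}$, $\|\varphi\|_3\le\beta$ and $\|\varphi\|_4\le\beta^{3/2}$. The weak Young inequality gives
\begin{equation}\label{b}
b\le b'+C\quad\text{with}\quad\|b'\|_4\le C\beta,\qquad\text{and hence}\quad\|b\varphi\|\le C\beta^{5/2}.
\end{equation}

The next lemma is a form of the estimates in \cite{Kato,IO,Yaj}. We include a proof to obtain weak $L^3$ weights and constants independent of the particle number. The dyadic summation follows \cite{KT}, and the argument for disjoint pairs follows \cite{IO}.

\begin{lemma}\label{L:pair}
Let $w'\in L^{3,\infty}$ and $0\le y_t(x)\le w'(x)+\phi(t)$. For a pair $e=(i,j)$ write $y_e=y_t(x_i-x_j)$. Put $\Gamma=C_0(\|w'\|_{3,\infty}+\|\phi\|_{L^2(I)})$ with a universal $C_0$. For all $n$, all pairs $e,e'$, and Hilbert space valued functions on $\R^{3n}$,
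\[
\|y_ee^{it\Delta}\psi\|_{L^2}\le\Gamma\|\psi\|,\qquad\Big\|y_e\int_{t_0}^te^{i(t-s)\Delta}y_{e'}G_s\,ds\Big\|_{L^2}\le\Gamma^2\|G\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Terms that contain $\phi$ follow from the first estimate for $w'$, by Minkowski's inequality and duality. So let $y=w'$ and $\|w'\|_{3,\infty}=1$. By truncation we may assume that $w'$ is bounded. We have $e^{-it\Delta}y_ee^{it\Delta}=y(\mathsf x_e(t))$, where $\mathsf x_e(t)=x_i-x_j-2it(\nabla_i-\nabla_j)$. Let $E_k=\{2^{-k}<y\le2^{1-k}\}$, so that $|E_k|\le2^{3k}$, and put
\[
A_k(t)=(y\one_{E_k})(\mathsf x_e(t)),\qquad B_l(s)=(y\one_{E_l})(\mathsf x_{e'}(s)).
\]

Suppose first that $e$ and $e'$ intersect. Then $[\mathsf x_e(t)_\alpha,\mathsf x_{e'}(s)_{\alpha'}]=i\tau\delta_{\alpha\alpha'}$ with $|\tau|\ge2|t-s|$. By the Stone--von Neumann theorem, the two operators are equivalent to a multiple of the pair $(x,-i\tau\nabla)$ on $L^2(\R^3)$. The Hilbert--Schmidt norm of $f(x)g(-i\tau\nabla)$ is $C|\tau|^{-3/2}\|f\|\|g\|$. Hence
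\begin{equation}\label{disp}
\|A_k(t)B_l(s)\|_{\rm op}\le C\min\{2^{-k-l},\,2^{(k+l)/2}|t-s|^{-3/2}\}.
\end{equation}
For $e=e'$ and $k=l$ the integral of the right side over $t$ is bounded. By the $TT^*$ argument, $\|\int_JA_k(t)G_t\,dt\|\le C\|G\|_{L^2(J)}$ for every interval $J$, and likewise for $B_l$.

Now consider $T_{kl}=\iint_{s<t}\langle A_k(t)G'_t,B_l(s)G_s\rangle\,ds\,dt$ with $k\le l$. By \eqref{disp}, the region $t-s>R$ contributes at most $C2^{(k+l)/2}R^{-1/2}\|G'\|_{L^2}\|G\|_{L^2}$. Integrating first in $t$, the remaining region contributes at most
\[
C2^{-l}\int\|G'\|_{L^2(s,s+R)}\|G_s\|\,ds\le C2^{-l}R^{1/2}\|G'\|_{L^2}\|G\|_{L^2}.
\]
With $R=2^{(k+3l)/2}$, and by symmetry for $k>l$, we get $|T_{kl}|\le C2^{-|k-l|/4}\|G'\|_{L^2}\|G\|_{L^2}$. On the right we may replace $G'_t$ by $\one_{E_k}(\mathsf x_e(t))G'_t$ and $G_s$ by $\one_{E_l}(\mathsf x_{e'}(s))G_s$. These pieces are square summable in $k$ and $l$, so summation proves the second estimate. For $e=e'$, adding the adjoint and using $TT^*$ gives the first.

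If $e$ and $e'$ are disjoint, $A(t)=y(\mathsf x_e(t))$ and $B(s)=y(\mathsf x_{e'}(s))$ commute. The bilinear form is then bounded by $\iint\|B(s)G'_t\|\,\|A(t)G_s\|\,ds\,dt$. The Cauchy--Schwarz inequality and the first estimate conclude the proof.
\end{proof}

\begin{lemma}\label{L:free}
Let $I$ be short and $F=F^0+F'+F''$. The solution of $i\partial_t\chi=\dG(-\Delta)\chi+F$ satisfies
\[
\|\chi\|_X\le C\big(\|\chi_{t_0}\|+\|F^0\|_{L^1}+\|\sm^{-1}F'\|_{L^{8/5}}+\|\sw^{-1}F''\|_{L^2}\big).
\]
If the right side is finite, $\chi$ is continuous and $\|\chi_t\|^2=\|\chi_{t_0}\|^2+2\im\int_{t_0}^t\langle\chi_s,F_s\rangle\,ds$. In each sector the right side also bounds the norm of $L^4_tL^3_{x_1}L^2$, where $L^2$ refers to the remaining variables. The same holds for Hilbert space valued functions.
\end{lemma}

\begin{proof}
Let $F=0$. Lemma \ref{L:pair} bounds $\|\sw\chi\|_{L^2}$. By $\|\sw^{3/4}\chi_t\|\le\|\sw\chi_t\|^{3/4}\|\chi_t\|^{1/4}$, it also bounds $\|\sw^{3/4}\chi\|_{L^{8/3}}$. The term $\beta^{-1}\sfb$ is handled by \eqref{b} and the Strichartz estimate with $(q,r)=(8/3,4)$, and $\|\beta^{3/2}\|_{L^{8/3}}\le1$. The pair $(4,3)$ is admissible as well. All time exponents are at least two, so the sectors can be summed.

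Duality and the Christ--Kiselev lemma give all bounds on the Duhamel term, except that on $\|\sw\chi\|_{L^2}$ for the source $F''=\sw G$. In that case we write $F''$ in each sector with $n\ge2$ as the average over the pairs $e'$ of $w_{e'}(w_{e'}G/\sw)$. The average of $\|w_{e'}G/\sw\|_{L^2}$ is at most $\|G\|_{L^2}$, so Lemma \ref{L:pair} applies. The sectors $n\le1$ are trivial. Continuity and the identity for the norm hold for $F\in L^1$, and they extend by density.
\end{proof}

\subsection{Proofs of Lemmas \ref{L:terms}, \ref{L:bog}, \ref{L:stab}, \ref{L:apriori} and \ref{L:wp}}\label{S:lemmas}

\begin{proof}[Proof of Lemma \ref{L:terms}]
The weak Young inequality gives
\[
\|(w^2*|\varphi f|)\varphi\|\le C(1+\|\varphi\|_6^2)\|f\| ,
\]
which bounds $K_1$ and $K_2$. It also gives $|\mu|\le C\rho$. The bound for $\bV$ follows from $|\bV|\le\cN^2\sw^2$.

We say that a function $\psi$ of several variables is \emph{controlled by} $A$ if $\|\psi\|\le C\beta^{-3/2}A$ and $\|b(x_i)\psi\|\le C\beta A$ for all $i$. A symmetric $\psi$ is controlled by $\|\sm\psi\|$, and it satisfies $\|w_{12}^{3/4}\psi\|\le\|\sm\psi\|$ by Jensen's inequality. By \eqref{b}, control is preserved when we apply $p_i$ or $q_i$ or add a tensor factor $\varphi$.

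For $0\le r\le5/4$, Jensen's inequality gives $w^{2r}*|\varphi|^2\le b^{8r/5}$. By H\"older's inequality, a function controlled by $A$ therefore satisfies
\begin{equation}\label{ctrl}
\|w_{12}^rp_1\psi\|\le\|(w^{2r}*|\varphi|^2)^{1/2}(x_2)\,\psi\|\le\|b(x_2)\psi\|^{4r/5}\|\psi\|^{1-4r/5}\le C\beta^{2r-3/2}A,
\end{equation}
and the same holds with $1$ and $2$ exchanged.

Let $\zeta$ and $\chi$ be symmetric, with $\chi$ in sector $n$. We expand $q=1-p$ in $\langle\zeta,\bK\chi\rangle$. The result is a bounded number of terms $\langle\psi',O\psi\rangle$ with coefficients of size $C(n+1)^d$. Here $\psi'$ and $\psi$ are controlled by $\|\sm\zeta\|$ and $\|\sm\chi\|$, and $O$ is one of $W_i$, $\mu$, $v^\varphi_i$, $v_{12}$. We claim that each term is at most $C\beta\|\sm\zeta\|\|\sm\chi\|$.

For $W_i$ and $\mu$ this follows from $\|W\|_\infty+|\mu|\le C\beta^4$. For $v_i^\varphi$ we use \eqref{ctrl} with $r=1$ on both sides. If $O=v_{12}$, at least one of $\psi,\psi'$ lies in the range of $p_1$ or $p_2$, because $\bV$ has been subtracted from $\bK_4$. We write $w^2=w^{5/4}w^{3/4}$ and apply \eqref{ctrl} with $r=5/4$ to that function. The other function is $\zeta$ or $\chi$ itself, or it also lies in the range of $p_1$ or $p_2$ and \eqref{ctrl} applies with $r=3/4$. This proves the claim. Summation over $n$ and duality give \eqref{terms}.
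\end{proof}

\begin{proof}[Proof of Lemma \ref{L:bog}]
By subdividing $I$ we may assume that $\delta=\delta_I$ is small. On the sectors with one or two particles, Lemma \ref{L:free} then holds with $h^\varphi$ in place of $-\Delta$, since the potential can be absorbed by \eqref{terms}. The proof of \eqref{terms} applies equally to Hilbert space valued functions.

\emph{Step 1: the Bogoliubov map.} Let $\bU_t$ be the propagator of $\bH$ starting at $t_0$. For bounded $v$ the kernel $K_2$ is square integrable, and it is standard (see \cite{NN,BPPS}) that $\bU_t$ preserves all moments and is a Bogoliubov transformation. That is,
\[
\bU_t^*a_x\bU_t=A_x+B_x,\qquad A_x=\int u_t(x,z)a_z\,dz,\qquad B_x=\int\nu_t(x,z)a_z^*\,dz,
\]
where $\nu_t$ is Hilbert--Schmidt, $u_{t_0}=1$, $\nu_{t_0}=0$, and
\begin{gather*}
i\partial_tu=(h^\varphi+K_1)u+K_2\bar\nu,\qquad i\partial_t\nu=(h^\varphi+K_1)\nu+K_2\bar u,\\
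uu^*-\nu\nu^*=1=u^T\bar u-\nu^*\nu,\qquad u\nu^T=\nu u^T .
\end{gather*}
By Lemma \ref{L:terms} and Gr\"onwall's lemma, $\|u\|_{\rm op}+\|\nu\|_{\rm op}\le C$.

As in \cite{NN}, we pass to $\gamma=\nu\nu^*$ and the symmetric kernel $\alpha=u\nu^T$. The relations above give $\alpha\alpha^*=\gamma+\gamma^2$. Hence $\|\gamma\|_{\rm HS}\le\|\alpha\|$ and
\begin{equation}\label{nu}
g_t(x):=\|\nu_t(x,\cdot)\|\le\|\alpha_t(x,\cdot)\| .
\end{equation}
As a two-particle function, $\alpha$ solves
\[
i\partial_t\alpha=(h^\varphi_1+h_2^\varphi)\alpha+K_2+R,\qquad R=K_1\alpha+\alpha K_1^T+K_2\bar\gamma+\gamma K_2 .
\]
We have $\|R\|\le C\rho\|\alpha\|$, and \eqref{terms} applied to $\Omega$ gives $\|\sm^{-1}K_2\|\le C\beta^{5/2}$. For small $\delta$, Lemma \ref{L:free} yields
\begin{equation}\label{alpha}
\|\alpha\|_X+\|g\|_{L^\infty L^2}+\|g\|_{L^4L^3}\le C .
\end{equation}

The operator $\bU_t^*\cN\bU_t$ is the sum of $\dG(u^*u+\nu^T\bar\nu)$, the constant $\|\nu\|_{\rm HS}^2$, and pair terms with the Hilbert--Schmidt kernel $u^*\nu$. Taking its powers gives $\|\cM^r\bU_t\xi\|\le C\|\cM^r\xi\|$ for integers $r\ge0$. The same holds for $\bU_t^*$, whose coefficients are $u^*$ and $-\nu^T$. By interpolation and duality,
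\begin{equation}\label{mom}
\|\cM^r\bU_t\xi\|\le C\|\cM^r\xi\|\qquad\text{for all }r\in\R .
\end{equation}

\emph{Step 2: the homogeneous estimate.} Let $\chi_t=\bU_t\xi$ with $\|\cM^r\xi\|=1$. Expressing the sector norms by annihilation operators and using \eqref{mom}, we find
\begin{align*}
\|\sfb\cM^r\chi_t\|^2&\le C\int b(x)^2\|\cM^{r-1/2}(A_x+B_x)\xi\|^2\,dx,\\
\|\sw\cM^r\chi_t\|^2&\le C+C\iint w(x-y)^2\|\cM^{r-1}(A_x+B_x)(A_y+B_y)\xi\|^2\,dx\,dy .
\end{align*}
Consider the $\cF$-valued functions
\[
\psi^1_t(x)=\cM^{r-1/2}A_x\xi,\qquad\psi^2_t(x,y)=\cM^{r-1}A_xA_y\xi .
\]
They arise from initial values of norm at most $C$ by applying $u_t$ and $u_t\otimes u_t$. So they solve the one- and two-particle equations with generator $h^\varphi$ and with sources of norm at most $C\rho$. By Lemma \ref{L:free}, both are bounded in $X$, and $f_t(x)=\|\psi^1_t(x)\|$ is bounded in $L^\infty L^2\cap L^4L^3$.

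Since $\|\cM^{r-1/2}B_x\xi\|\le Cg_t(x)$, the bounds \eqref{nu} and \eqref{alpha} give $\|\beta^{-1}\sfb\cM^r\chi\|_{L^{8/3}}\le C$. Next,
\[
(A_x+B_x)(A_y+B_y)=A_xA_y+\alpha(x,y)+B_xA_y+B_yA_x+B_xB_y .
\]
The first two terms are controlled by the $X$-norms of $\psi^2$ and $\alpha$. The last three, applied to $\xi$ and multiplied by $\cM^{r-1}$, have norm at most $C(g(x)f(y)+f(x)g(y)+g(x)g(y))$. By \eqref{prod}, the product of this function with $w(x-y)$ is bounded in $L^2_tL^2_{x,y}$. The remaining parts of the $X$-norm follow from H\"older's inequality as in Lemma \ref{L:free}. We have shown
\begin{equation}\label{hom}
\|\cM^r\bU_t\xi\|_X\le C\|\cM^r\xi\|\qquad\text{for all }r\in\R .
\end{equation}

\emph{Step 3: sources.} Let $F=F'+F''$. At the cost of a factor two we may assume $|F'|,|F''|\le|F|$: assign $F$ at each point to the larger of the two pieces. The dual of \eqref{hom} with exponent $-r$ reads
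\[
\Big\|\cM^r\int_I\bU_s^*F_s\,ds\Big\|\le C\big(\|\sm^{-1}\cM^rF'\|_{L^{8/5}}+\|\sw^{-1}\cM^rF''\|_{L^2}\big).
\]
Together with \eqref{hom} and the Christ--Kiselev lemma, this gives every required bound, except that on $\|\sw\cM^r\chi''\|_{L^2}$ for the Duhamel term $\chi''$ of $F''$. For this one we regard $\bH-\dG(-\Delta)$ as a source in Lemma \ref{L:free}. By \eqref{terms} and the bounds just obtained, now with exponent $r+1$,
\[
\|\sw\cM^r\chi''\|_{L^2}\le C\|\sw^{-1}\cM^rF''\|_{L^2}+C\delta\|\sm\cM^{r+1}\chi''\|_{L^{8/3}}\le C\|(1+\delta\cN)\sw^{-1}\cM^rF''\|_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:stab}]
We may assume that $N$ is large, since otherwise the last term of the claim dominates the left side. Put
\[
A=\sup_I\|D_t\|+\|F\|_Y,\qquad M_j=2^jN^{1/3},\qquad\eta_j=\eta(\cN/M_j)\quad(j\ge0).
\]
Here $\eta$ equals one on $[0,1]$, zero on $[3/2,\infty)$, and is linear in between. The vector $\eta_jD$ solves the Bogoliubov equation with source
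\[
\eta_jF+[\eta_j,\bK_2+\bK_2^*]D+\eta_j(\cL_\sigma-\bH)D .
\]
The last two terms only involve sectors of $D$ on which $\eta_{j+1}=1$. The commutator carries a factor $O(1/M_j)$, and $|c_1-1|+|c_2-1|\le C\lambda\cM$. Lemma \ref{L:bog} and \eqref{termsY} give, for every interval $J\subset I$,
\begin{align*}
\|\eta_jD\|_{X(J)}&\le CA+C\Big[\delta_J\Big(1+\frac{M_j^{3/2}}{\sqrt N}+\frac{M_j^3}N\Big)+\frac{M_j^2}N\Big]\|\eta_{j+1}D\|_{X(J)}\\
&\le CA+C\big(8^j\delta_J+4^jN^{-1/3}\big)\|\eta_{j+1}D\|_{X(J)} .
\end{align*}

Let $S_j$ be the supremum of $\|\eta_jD\|_{X(J)}$ over all $J\subset I$ with $\delta_J\le8^{-j}\delta_*$. Each such $J$ is a union of $8^4$ intervals that are admitted in $S_{j+1}$. Let $j_*$ be the largest integer with $2^{j_*}\le N^{1/12}$. Then
\[
S_j\le CA+C(\delta_*+N^{-1/6})S_{j+1}\qquad(j<j_*).
\]
We fix $\delta_*$ and take $N$ large so that the factor in front of $S_{j+1}$ is at most $2^{-12m}$. We iterate up to $j_*$, where we use $S_{j_*}\le\|D\|_{X(I)}$. Since $2^{-12mj_*}\le CN^{-m}$, the result is
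\[
S_j\le C2^{12mj}A',\qquad A'=A+N^{-m}\|D\|_{X(I)} .
\]
For $j\ge j_*$ this bound holds trivially.

The interval $I$ is a union of $C2^{12j}$ intervals admitted in $S_j$. Thus $\|\eta_jD\|_{X(I)}\le C2^{12(m+1)j}A'$ for all $j$. We have $(1+\eps)^{-K}\le C\sum_j2^{-3Kj/2}\eta_j$ and $3K/2>12(m+1)$. Therefore
\[
\|(1+\eps)^{-K}D\|_{X(I)}\le CA' .
\]
Finally, $\cL_\sigma$ is symmetric, so
\[
\sup_I\|D_t\|^2\le\|D_{t_0}\|^2+2\int_I|\langle D_t,F_t\rangle|\,dt\le\|D_{t_0}\|^2+CA'\,\|(1+\eps)^KF\|_Y .
\]
Inserting the definition of $A'$ and solving for $\sup_I\|D_t\|$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:apriori}]
(a) Let $\sigma=1$ and $A=1+\|w_{12}\Psi\|_{L^2}$. Lemma \ref{L:free}, applied to $\Psi$ in the $N$-particle sector, gives $\|\Psi\|_X\le CNA$. By \eqref{ctrl} with $r=1$,
\[
\|w_{12}q_1q_2\Psi_t\|\le\|w_{12}\Psi_t\|+C\beta^{1/2}\|\sm\Psi_t\|,
\]
so $\|w_{12}q_1q_2\Psi\|_{L^2}\le CNA$. Moreover,
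\[
\sum_nn(n-1)\|w_{12}\Phi^{(n)}\|^2=N(N-1)\|w_{12}q_1q_2\Psi\|^2 .
\]
Hence $\|\sw\Phi\|_{L^2}\le CN^2A$ and $\|\sw^{-1}\lambda\bV\Phi\|_{L^2}\le CN^3A$.

Now let $\sigma$ be $0$ or $1$. We apply Lemma \ref{L:free} to $\Phi$ on an interval $J\subset I$. Since $\cN\le N$ on $\Phi$, \eqref{terms} gives
\[
\|\Phi\|_{X(J)}\le C+CN\delta_J\|\Phi\|_{X(J)}+C\sigma N^3A .
\]
The second term can be absorbed if $\delta_J\le c/N$, and $CN^4$ such intervals cover $I$.

(b) Write $H^t=-\sum_i\Delta_i+\lambda\sum_eV_e$ with $V_{ij}=v_{ij}+W_i+W_j$. For large $R$, the weight $y_t=\min\{w,R\}+(2\|W^t\|_\infty)^{1/2}$ satisfies $|V_e|\le y_e^2$. If $\kappa_0$ is small enough, then $\Gamma^2\le1/20$ in Lemma \ref{L:pair} on all intervals with $\delta_I\le\delta_0$. Here $\delta_0$ depends only on $v$, and by subdivision it suffices to treat these intervals.

For coupling constants $g=(g_e)$, let $U^g_{t,s}$ be the propagator of $-\sum_i\Delta_i+\lambda\sum_eg_eV_e$ on all of $L^2(\R^{3N})$. Put $\mathcal G^gF(t)=\int_{t_0}^tU^g_{t,s}F_s\,ds$. Let $S(\tau)$ be the supremum of the $L^2\to L^2$ norm of $y_e\mathcal G^gy_{e'}$ over all pairs $e,e'$ and all $g$ with entries in $[0,\tau]$. The weight is bounded in $x$, so $S$ is finite and continuous on $[0,1]$. Also $S(0)\le1/20$.

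Given $g,e,e'$, define $g'$ by switching off all pairs that meet $e\cup e'$. There are at most $4(N-1)$ of them. Under $U^{g'}$ the particles in $e\cup e'$ move freely, and the others evolve by a unitary that commutes with $y_e$ and $y_{e'}$. So $y_e\mathcal G^{g'}y_{e'}$ has norm at most $1/20$ by Lemma \ref{L:pair}. Duhamel's formula
\[
\mathcal G^g=\mathcal G^{g'}-i\lambda\sum_{e''}(g-g')_{e''}\,\mathcal G^{g'}V_{e''}\mathcal G^g
\]
gives $S\le1/20+4S^2$. This inequality excludes the value $S=1/8$, so $S(1)<1/8$ by continuity. The $TT^*$ argument yields $\|y_e\Psi\|_{L^2}\le1/2$, and we let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:wp}]
The argument applies under A.1 and under A.2. Fix $N$, and mark the objects that belong to $v_j$ by $(j)$. For $W=0$, the Hamiltonians $H^{(j)}$ plus a constant are uniformly coercive on $H^1$. They converge strongly as maps from $H^1$ to $H^{-1}$, hence in the strong resolvent sense. The Dyson series in $W$ then gives $U^{(j)}_t\to U_t$ strongly. By \eqref{phij}, the maps $\fU^t$ converge in norm.

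Let $\chi^{(j)}$ be a solution of \eqref{hier}, or the vector $\fU^t\wt\Psi_t$, for the potential $v_j$. The bounds \eqref{chil} and Lemma \ref{L:apriori}\,(a) were proved for bounded potentials. They show that $\cM^r\chi^{(j)}$ is bounded in $X^{(j)}$, uniformly in $j$, on each interval of a fixed finite partition.

We test the equation with $\zeta=f^{\otimes n}$, $f\in C_c^\infty$. For each operator $\bK$ in the generator other than $\dG(-\Delta)$, the function $\bK^*\zeta$ is a finite combination of symmetrized terms of two kinds. Terms of the first kind are bounded scalar multiples of $v_{12}\,f_1\otimes\dots\otimes f_{n'}$ with $f_i\in\{f,\varphi_t\}$. After division by $w_{12}$ they converge in $L^2_tL^2$, by \eqref{prod}, \eqref{phij} and dominated convergence. In terms of the second kind, $v$ is absent or occurs only through an expression $(v*(\bar f_1f_2))f_3$. They converge in $L^1_tL^2$ by \eqref{tri}. The $\chi^{(j)}$ are bounded in the two dual norms, which do not depend on $j$.

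It follows that $t\mapsto\langle\zeta,\chi_t^{(j)}\rangle$ is equicontinuous. A subsequence of $\chi^{(j)}_t$ therefore converges weakly for every $t$, and the limit $\chi$ solves the equation in the sense of distributions. Along a further subsequence $\sm^{(j)}\to\sm$ almost everywhere. Truncating the multipliers and using Fatou's lemma, we get $\cM^r\chi\in X$ for all $r$.

Any solution in this class solves the free equation with a source in $Y$, by Lemma \ref{L:terms}. Lemma \ref{L:free} and the symmetry of $\bH$ and $\cL_0$ show that solutions of the homogeneous equations have constant norm. This gives uniqueness, by induction on $\ell$ in the case of \eqref{hier}. Hence the whole sequence converges. For the homogeneous equations the norms converge as well, so the convergence is strong and the limits are isometries.

If $\sup_x\|v(x-\cdot)\varphi_t\|$ is locally bounded, then $\wt H^t+\sum_i\Delta_i$ is a bounded operator with locally integrable norm. For its usual propagator, $\fU^t\wt\Psi_t$ solves the equation with generator $\cL_0$, and it lies in the class by Lemma \ref{L:free}. So it coincides with the limit.
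\end{proof}

\end{document}
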